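\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Petri}{\mathsf{Petri}}
\newcommand{\CMC}{\mathsf{CMC}}
\newcommand{\Open}{\mathbb{O}\mathbf{pen}}
\newcommand{\dRel}{\mathbb{R}\mathbf{el}}
\newcommand{\lD}{\mathbb{D}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\maps}{\colon}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\define}[1]{{\bf\boldmath #1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Open Petri Nets and Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Open Petri nets can be glued end to end or set side by side. Baez and Master showed that these operations give a symmetric monoidal double category, on which the operational semantics is a symmetric monoidal double functor and the reachability semantics is a lax one. We give a short, self-contained proof of these results. By testing on nets with a single place or a single transition, we show that any two ways of assembling the same open nets are related by \emph{exactly one} natural isomorphism. This one fact supplies all the structural isomorphisms of the double category and its operational semantics, and makes all their coherence laws automatic. The reachability semantics is then read off directly from firing sequences.
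\end{abstract}

\maketitle

\section{Introduction}

A large Petri net is often best understood as a collection of small ones that share some places. An `open' Petri net records the places available for sharing by means of two functions into its set of places. Here are two open Petri nets, $P \maps X \nrightarrow Y$ and $Q \maps Y \nrightarrow Z$:
\[
\begin{tikzpicture}[>=stealth,
  pl/.style={circle,draw,fill=yellow,minimum size=5mm},
  tr/.style={rectangle,draw,fill=cyan!40,minimum size=5mm}]
\node (X) at (0,0) {$X$};
\node[pl] (A) at (1.2,0) {};
\node[tr] (a) at (2.4,0) {};
\node[pl] (B) at (3.6,0) {};
\node (Y) at (4.8,0) {$Y$};
\node[pl] (C) at (6,0) {};
\node[tr] (b) at (7.2,0) {};
\node[pl] (D) at (8.4,0) {};
\node (Z) at (9.6,0) {$Z$};
\draw[->,very thick] (A) -- (a);
\draw[->,very thick] (a) -- (B);
\draw[->,very thick] (C) -- (b);
\draw[->,very thick] (b) -- (D);
\draw[->,purple] (X) -- (A);
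\draw[->,purple] (Y) -- (B);
\draw[->,purple] (Y) -- (C);
\draw[->,purple] (Z) -- (D);
\end{tikzpicture}
\]
Circles are places, squares are transitions, and $X,Y,Z$ each have one element. Merging the two middle places gives the composite $Q \odot P \maps X \nrightarrow Z$. Taking a disjoint union instead gives the tensor product $P \otimes Q$.

Baez and Master \cite[Thms.\ 13, 16, 17, 23, 24]{BM} proved that these operations are compatible with each other and with two kinds of semantics:
\begin{itemize}
\item open Petri nets and open commutative monoidal categories form symmetric monoidal double categories $\Open(\Petri)$ and $\Open(\CMC)$;
\item sending a net $P$ to its category of processes $FP$ gives a symmetric monoidal double functor $\Open(F) \maps \Open(\Petri) \to \Open(\CMC)$;
\item sending an open net to its reachability relation gives a symmetric monoidal lax double functor $\blacksquare \maps \Open(\Petri) \to \dRel$.
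\end{itemize}
We prove these statements as Thms.\ \ref{thm:open}, \ref{thm:operational} and \ref{thm:reach}.

The main difficulty is the number of coherence laws involved: they are listed in Appendix \ref{appendix}. In \cite{BM} they are handled by the theory of structured cospans, together with an adjunction theorem for nets based on Lawvere theories \cite{Master} and a cocompleteness theorem for models of such theories. Structured cospans have in turn been treated by checking each law \cite{Courser}, by using pseudocategories in a 2-category of symmetric monoidal categories \cite{BC}, and by using monoidal bifibrations \cite{BCV}. The simplest treatment we know is Patterson's \cite{Patterson}. He takes the double category of structured cospans as given, proves that it is cocartesian, and applies the fact that a cocartesian object in a 2-category is a symmetric pseudomonoid. Three further lemmas then deal with double functors.

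We need none of this machinery. Every coherence law for the operational semantics says that some natural automorphism of an operation such as
\[ (P,Q,P',Q') \mapsto (Q \odot P) \otimes (Q' \odot P') \]
is the identity. But these operations have \emph{no other} natural automorphisms. A natural automorphism cannot move a place, because that place comes from an instance with only one place. It then cannot move a transition, because that transition comes from an instance with only one transition. So the laws hold no matter how their two sides were built, and we never compute either side. This is Lemma \ref{lem:rigid}. It treats the pentagon identity, the monoidal structure, the symmetry and the functor $F$ all together.

Using a shortage of automorphisms to pin down coherence data is an old idea, in the spirit of Foltz, Lair and Kelly's work on categories with few monoidal biclosed structures \cite{FLK}. We have not seen it applied to open nets. Our other ingredients are known, and we prove them in the form we need. The category $FP$ goes back to Meseguer and Montanari \cite{MM}, and the formula for the right adjoint of $F$ is Master's \cite{Master}. Comparing iterated pushouts by their universal property is standard. Our treatment of reachability adapts that of \cite{BM}, but works with firings, so that it does not depend on the operational semantics.

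\section{Presenting Commutative Monoidal Categories}
\label{sec:presentation}

We write $\N[S]$ for the free commutative monoid on a set $S$.

\begin{defn}
A \define{Petri net} consists of a set $S$ of \define{places}, a set $T$ of \define{transitions}, and functions $s,t \maps T \to \N[S]$. A morphism of nets is a pair of functions $f \maps T \to T'$, $g \maps S \to S'$ with $s'f = \N[g]s$ and $t'f = \N[g]t$. These form the category $\Petri$.
\end{defn}

\begin{defn}
A \define{commutative monoidal category} is a small strict monoidal category whose tensor product, written $+$, is commutative on objects and on morphisms. With strict monoidal functors, these form the category $\CMC$.
\end{defn}

We can specify such a category by generators and relations. Take a commutative monoid $A$ and a set $T$ with functions $s,t \maps T \to A$. Form \define{terms}, each with a source and target in $A$, from the generators $\tau \maps s(\tau) \to t(\tau)$ and the identities $1_a$, using formal sums and formal composites of composable terms. Given a set of equations between parallel terms, divide by the least congruence containing these equations and the following laws: the category laws, the commutative monoid laws for $+$ with unit $1_0$, and
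\[ 1_a + 1_b = 1_{a+b}, \qquad (h \circ k) + (h' \circ k') = (h+h') \circ (k+k'). \]
The result is a commutative monoidal category with $A$ as its monoid of objects. By recursion on terms, a strict monoidal functor from it to $C$ amounts to a homomorphism $g \maps A \to \Ob(C)$ and a morphism $g s(\tau) \to g t(\tau)$ for each generator, such that the given equations hold in $C$.

For a Petri net $P$, taking $A = \N[S]$, the transitions as generators, and no equations gives the category $FP$. This defines a functor $F \maps \Petri \to \CMC$.

\begin{lem}
\label{lem:adjoint}
The functor $F$ has a right adjoint, and hence preserves colimits.
\end{lem}

\begin{proof}
Given $C \in \CMC$, let $\epsilon \maps \N[\Ob(C)] \to \Ob(C)$ evaluate formal sums. Let $GC$ be the net whose places are the objects of $C$, with one transition from $m$ to $n$ for each morphism $\epsilon(m) \to \epsilon(n)$. A morphism $P \to GC$ is a function $g \maps S \to \Ob(C)$ together with a morphism $\epsilon \N[g] s(\tau) \to \epsilon \N[g] t(\tau)$ for each transition $\tau$. These data also describe a morphism $FP \to C$, naturally in $P$ and $C$.
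\end{proof}

Let $LX$ be the net with set of places $X$ and no transitions, and let $L' = FL$. A morphism $LX \to P$ is a function from $X$ to the places of $P$, and a morphism $L'X \to C$ is a function from $X$ to the objects of $C$. Thus $L$ and $L'$ are left adjoints, and preserve coproducts.

\begin{lem}
\label{lem:glue}
Spans $P \leftarrow LY \to Q$ have pushouts in $\Petri$, and spans $C \leftarrow L'Y \to D$ have pushouts in $\CMC$. Both categories have finite coproducts.
\end{lem}

\begin{proof}
For nets, take the pushout of the sets of places and the disjoint union of the sets of transitions, pushing sources and targets forward. For categories, let $A$ be the pushout of the commutative monoids $\Ob(C) \leftarrow \N[Y] \to \Ob(D)$. Take the morphisms of $C$ and of $D$ as generators, with equations saying that the two inclusions preserve identities, sums and composites. In either case, a morphism out of the result is precisely a pair of morphisms that agree on $Y$. Since $L\emptyset$ and $L'\emptyset$ are initial, the case $Y = \emptyset$ gives coproducts.
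\end{proof}

The next lemma is the source of all our coherence laws.

\begin{lem}
\label{lem:small}
\leavevmode
\begin{enumerate}
\item[(a)] The only automorphisms of $L1$ and $L'1$ are the identities.
\item[(b)] If the net $P$ has exactly one transition, any automorphism of $P$ or $FP$ that fixes the places of $P$ is the identity.
\end{enumerate}
\end{lem}

\begin{proof}
A term containing no generator equals an identity. So $L'1$ is the monoid $\N$ viewed as a discrete category, and (a) follows.

Part (b) is clear for $P$. Let $\theta$ be an automorphism of $FP$ fixing the places, and thus all objects, and let $\tau$ be the transition. The laws preserve the number of occurrences of $\tau$ in a term, so this number $|h|$ is defined for every morphism $h$. We have $|\theta h| = |\theta\tau|\,|h|$, and taking $h = \theta^{-1}\tau$ gives $|\theta\tau| = 1$. By induction, a term containing $\tau$ once equals $\tau + 1_m$ for some $m$. Since $\theta\tau$ has source $s(\tau)$, we get $m = 0$ and $\theta\tau = \tau$.
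\end{proof}

\section{Assembling Open Petri Nets}
\label{sec:open}

In this section we treat $\Petri$ and $\CMC$ together. A \define{system} is an object of either category. Its \define{points} are its places or objects, and its \define{arrows} are its transitions or morphisms. When working in $\CMC$ we write $L$ for $L'$.

\begin{defn}
An \define{open system} $M \maps X \nrightarrow Y$ is a cospan
\[ LX \xrightarrow{\;i\;} P \xleftarrow{\;o\;} LY. \]
We call $P$ its \define{apex}, $X$ and $Y$ its \define{boundaries}, and $i$ and $o$ its \define{legs}. A \define{2-morphism} from $M$ to $M' \maps X' \nrightarrow Y'$ consists of functions $f \maps X \to X'$ and $g \maps Y \to Y'$ and a morphism $\alpha \maps P \to P'$ with $\alpha \circ i = i' \circ Lf$ and $\alpha \circ o = o' \circ Lg$. It is \define{globular} if $f$ and $g$ are identities.
\end{defn}

Open systems and 2-morphisms form categories $\Open(\Petri)_1$ and $\Open(\CMC)_1$. After choosing the pushouts and coproducts of Lemma \ref{lem:glue}, we have these operations:
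\begin{itemize}
\item $U_X \maps X \nrightarrow X$ has apex $LX$ and identity legs, and $I = U_\emptyset$;
\item for $M \maps X \nrightarrow Y$ and $N \maps Y \nrightarrow Z$, the apex of $N \odot M \maps X \nrightarrow Z$ is the pushout of their apexes over $LY$;
\item the apex of $M \otimes M' \maps X+X' \nrightarrow Y+Y'$ is the coproduct of the apexes of $M$ and $M'$;
\item for an open Petri net $M$, the open commutative monoidal category $FM$ is obtained by applying $F$ to the whole cospan.
\end{itemize}
In each case the legs, and the action on 2-morphisms, are the induced ones. Thus all these operations are functors.

We now consider what can be built from them. For $k,n \ge 0$, a \define{$k \times n$ array} is a list of $k$ rows, each a chain of $n$ open systems $X_0 \nrightarrow \cdots \nrightarrow X_n$. When $n = 0$, a row is just a set. A morphism of arrays consists of a function at each set and a morphism at each apex, commuting with the legs. We can view an array as a diagram of systems made of $k$ disjoint zigzags
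\[ LX_0 \to P_1 \leftarrow LX_1 \to \cdots \to P_n \leftarrow LX_n. \]

\begin{defn}
An \define{assembly} is a functor from $k \times n$ arrays to open systems that is built by the following rules.
\begin{enumerate}
\item Send a $1 \times 1$ array to its entry.
\item Send an array with no rows to $I$. Send a $k \times 0$ array to $U_X$, where $X$ is the sum of its $k$ sets in some order and bracketing, perhaps with extra summands $\emptyset$.
\item Divide the rows into two groups, assemble each group, and apply $\otimes$.
\item Cut the array along a column of sets into two arrays sharing that column, assemble each so that the shared boundary is written as the same sum, and apply $\odot$.
\item Apply $F$ to an assembly of open Petri nets.
\end{enumerate}
In (3) and (4) the two parts must take values in the same category.
\end{defn}

For example, $M$, $\,U_Y \odot M$ and $M \otimes I$ are assemblies of a $1 \times 1$ array, while $(N \odot M) \otimes (N' \odot M')$ and $(N \otimes N') \odot (M \otimes M')$ are assemblies of a $2 \times 2$ array.

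\begin{lem}[Rigidity]
\label{lem:rigid}
Between two assemblies with the same domain and codomain there is exactly one natural isomorphism. On boundaries, it is the bijection that matches up equal summands.
\end{lem}

\begin{proof}
\emph{Existence.} Let $E$ be an assembly and $w$ an array. We claim that the apex of $E(w)$ is a colimit of the diagram $w$, or of $Fw$ if rule (5) was used; that its boundaries are coproducts of the first and last columns of sets; and that its legs are induced by the colimit cocone. All these cocones are natural in $w$.

This follows by induction. It is clear for (1), and it holds for (2) since $L$ preserves coproducts. In (3), a cocone on $w$ is a pair of cocones on the two parts. In (4), it is a pair of cocones that agree on each set in the shared column, or equivalently on their sum. For (5), use Lemma \ref{lem:adjoint}. Since colimits are unique up to isomorphism, naturally in the diagram, the claim gives the required natural isomorphism.

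\emph{Uniqueness.} It suffices to show that every natural automorphism $\theta$ of $E$ is the identity. Fix an array $w$. By naturality, if $v \to w$ is a morphism of arrays and $\theta_v$ is the identity, then $\theta_w$ fixes everything in the image of $E(v) \to E(w)$. We apply this to two kinds of array $v$. In both, each position not mentioned holds $\emptyset$ or $L\emptyset$.

First let $p$ be a point of an apex in $w$, or an element of a set in $w$. In the former case let $v$ have $L1$ at that apex. In the latter let $v$ have $1$ at that set and $L1$ at the adjacent apexes. Then $p$ determines a morphism $v \to w$. By the claim, the apex of $E(v)$ is isomorphic to $L1$ or $L'1$, and its boundaries have at most one element. So $\theta_v$ is the identity, by Lemma \ref{lem:small}(a). Thus $\theta_w$ is the identity on the boundaries of $E(w)$, and it fixes the image of every such $p$ in the apex.

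Next let $\tau$ be an arrow of an apex in $w$. It is the image of the transition of a one-transition net $P$ under a morphism from $P$ or $FP$ to that apex. Indeed, if the apex is a net, delete its other transitions; if it is a category, let $P$ be a single transition from one place to another. Putting $P$ or $FP$ at that position gives an array $v$ and a morphism $v \to w$. The apex of $E(v)$ is isomorphic to $P$ or $FP$. By the previous paragraph, applied to $v$, the automorphism $\theta_v$ fixes the places of $P$. So it is the identity, by Lemma \ref{lem:small}(b), and $\theta_w$ fixes the image of $\tau$.

Each morphism in the colimit cocone is determined by its values on the elements, points and arrows just considered. So composing with $\theta_w$ leaves the cocone unchanged, and $\theta_w$ is the identity on the apex too.
\end{proof}

\begin{thm}
\label{thm:open}
There are symmetric monoidal double categories $\Open(\Petri)$ and $\Open(\CMC)$ in which:
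\begin{itemize}
\item objects are sets and vertical 1-morphisms are functions;
\item horizontal 1-cells are open Petri nets, respectively open commutative monoidal categories, and 2-morphisms are as defined above;
\item horizontal composition is $\odot$, with identities $U_X$;
\item the tensor product is $+$ on sets and $\otimes$ on open systems, with units $\emptyset$ and $I$.
\end{itemize}
\end{thm}

\begin{proof}
Give $\Set$ its usual symmetric monoidal structure $(+,\emptyset)$. Lemma \ref{lem:rigid} provides natural isomorphisms
\begin{gather*}
(K \odot N) \odot M \cong K \odot (N \odot M), \qquad U_Y \odot M \cong M \cong M \odot U_X, \\
(N \otimes N') \odot (M \otimes M') \cong (N \odot M) \otimes (N' \odot M'), \qquad U_{X+X'} \cong U_X \otimes U_{X'}, \\
(M \otimes M') \otimes M'' \cong M \otimes (M' \otimes M''), \quad I \otimes M \cong M \cong M \otimes I, \quad M \otimes M' \cong M' \otimes M.
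\end{gather*}
Those in the first two lines are globular. On boundaries, those in the third line are the associator, unitors and symmetry of $(\Set,+)$, as required.

Each remaining axiom, as listed in Appendix \ref{appendix}, is a diagram of open systems. Its variables form an array, and its vertices are assemblies of that array. Its edges are natural isomorphisms, since they arise by applying functors to natural isomorphisms. By Lemma \ref{lem:rigid}, the diagram commutes.
\end{proof}

\section{The Operational Semantics}

The morphisms of $FP$ are the processes that the net $P$ can perform. The same argument shows that these can be computed one piece at a time.

\begin{thm}
\label{thm:operational}
There is a symmetric monoidal double functor
\[ \Open(F) \maps \Open(\Petri) \to \Open(\CMC) \]
that is the identity on sets and functions, and applies $F$ to open Petri nets and their 2-morphisms.
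\end{thm}

\begin{proof}
We have $U_X = FU_X$ and $I = FI$, and Lemma \ref{lem:rigid} provides globular natural isomorphisms
\[ FN \odot FM \cong F(N \odot M), \qquad FM \otimes FM' \cong F(M \otimes M'). \]
Because these are globular, taking boundaries commutes with $F$ as a monoidal functor. Each remaining axiom is a diagram of natural isomorphisms between assemblies from arrays of open Petri nets to $\Open(\CMC)_1$. It commutes by Lemma \ref{lem:rigid}.
\end{proof}

\section{Relations}
\label{sec:relations}

The double category $\dRel$ \cite{GP} has sets as objects, functions as vertical 1-morphisms, and relations as horizontal 1-cells. There is a single 2-morphism from $R \subseteq X \times Y$ to $R' \subseteq X' \times Y'$ with sides $f$ and $g$ if $(f \times g)R \subseteq R'$, and none otherwise. As in \cite{BM}, we use the fact that a 2-morphism is determined by its frame. Thus \emph{a diagram of 2-morphisms in $\dRel$ commutes whenever its two boundary diagrams of functions do}.

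The defining inclusions hold for identity relations, and are preserved by composing functions, composing relations and taking cartesian products. Composition of relations is strictly associative and unital, and products of relations preserve composites and identities exactly. The associator, unitors and symmetry of $(\Set,\times)$ carry product relations onto the corresponding product relations. Every axiom therefore reduces to a fact about $(\Set,\times)$, and $\dRel$ is a symmetric monoidal double category.

\section{The Reachability Semantics}

\begin{defn}
A \define{marking} of a net is an element of $\N[S]$. A \define{firing} is a step from $r + s(\tau)$ to $r + t(\tau)$, where $r$ is a marking and $\tau$ is a transition. We write $m \reach n$, and call $n$ \define{reachable} from $m$, if a finite and possibly empty sequence of firings leads from $m$ to $n$. The \define{reachability relation} of an open net $LX \xrightarrow{i} P \xleftarrow{o} LY$ is
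\[ \blacksquare P = \{ (x,y) \in \N[X] \times \N[Y] : i(x) \reach o(y) \}. \]
\end{defn}

Here we name an open net after its apex, and let morphisms of nets act on markings in the evident way. Such a morphism $\alpha$ sends a firing of $\tau$ to a firing of $\alpha(\tau)$, so
\begin{equation}
\label{eq:preserve}
m \reach n \;\implies\; \alpha(m) \reach \alpha(n).
\end{equation}

\begin{thm}
\label{thm:reach}
There is a symmetric monoidal lax double functor
\[ \blacksquare \maps \Open(\Petri) \to \dRel \]
that sends a set $X$ to $\N[X]$, a function $f$ to $\N[f]$, an open net $P$ to $\blacksquare P$, and a 2-morphism $(f,\alpha,g)$ to the 2-morphism with sides $\N[f]$ and $\N[g]$. Its comparisons for identities and for the monoidal structure are invertible.
\end{thm}

\begin{proof}
We first check that the necessary 2-morphisms exist. Given $(f,\alpha,g) \maps P \Rightarrow P'$, applying (\ref{eq:preserve}) to $i(x) \reach o(y)$ gives $i'(\N[f]x) \reach o'(\N[g]y)$. Thus $(\N[f] \times \N[g])\,\blacksquare P \subseteq \blacksquare P'$.

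Next take $P \maps X \nrightarrow Y$ and $Q \maps Y \nrightarrow Z$, with legs $i_1,o_1$ and $i_2,o_2$, and let $j_P,j_Q$ be the maps into their pushout. If $(x,y) \in \blacksquare P$ and $(y,z) \in \blacksquare Q$, then (\ref{eq:preserve}) gives
\[ j_P i_1(x) \reach j_P o_1(y) = j_Q i_2(y) \reach j_Q o_2(z). \]
Thus $\blacksquare Q \odot \blacksquare P \subseteq \blacksquare(Q \odot P)$. Since $LX$ has no transitions, $\blacksquare U_X$ is the identity relation.

Restricting coefficients to the two summands gives natural bijections $\N[X+X'] \cong \N[X] \times \N[X']$, and $\N[\emptyset]$ is a point. These bijections commute with rebracketing, swapping and deleting empty summands, so they make $\N \maps (\Set,+) \to (\Set,\times)$ a strong symmetric monoidal functor. They also identify a marking of a disjoint union $P+P'$ with a pair of markings. A firing of $P+P'$ is then a firing in one component that leaves the other alone. Hence $(m,m') \reach (n,n')$ if and only if $m \reach n$ and $m' \reach n'$. So our bijections carry $\blacksquare(P \otimes P')$ onto $\blacksquare P \times \blacksquare P'$, and they carry $\blacksquare I$ onto the identity relation of a point.

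All the axioms, including functoriality and naturality, are diagrams of 2-morphisms in $\dRel$. On boundaries each is either trivial or part of the statement that $\N$ is a symmetric monoidal functor. So they all commute, by Section \ref{sec:relations}.
\end{proof}

We did not need to relate the two semantics, but the universal property of $FP$ quickly recovers the link given in \cite[Prop.\ 21]{BM}.

\begin{prop}
We have $m \reach n$ if and only if $FP$ has a morphism from $m$ to $n$.
\end{prop}

\begin{proof}
A firing gives a morphism $\tau + 1_r$, and these can be composed. Conversely, $\reach$ is a preorder preserved by adding any marking to both sides. It thus makes $\N[S]$ into a commutative monoidal category, with a morphism $s(\tau) \to t(\tau)$ for each transition. This receives a functor from $FP$ that is the identity on objects.
\end{proof}

\section{Conclusions}

Our argument gives slightly more than existence. Once the operations on open systems are fixed, Lemma \ref{lem:rigid} shows that the structural isomorphisms in Thms.\ \ref{thm:open} and \ref{thm:operational} are the only possible ones. In particular, they agree with those used in \cite{BM}.

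On the other hand, we have not reproved the general theory of structured cospans. Lemma \ref{lem:small} is a fact about Petri nets and commutative monoidal categories, and its analogue fails for real vector spaces, where $-1$ is a natural automorphism of everything. It would be interesting to know which other kinds of open network are rigid enough for coherence to come for free.

\appendix
\section{The Coherence Laws}
\label{appendix}

We use the definitions of \cite[App.\ A]{BM}; the diagrams for monoidal double categories are drawn in \cite[Sec.\ 2]{Shulman}.

A \define{double category} consists of categories $\lD_0$ and $\lD_1$, two boundary functors $\lD_1 \to \lD_0$, and functors $U$ and $\odot$ with the expected boundaries. It has a globular natural associator and unitors for $\odot$, all invertible.

A \define{lax double functor} $H$ consists of functors $H_0$ and $H_1$ commuting with boundaries, and globular natural comparisons $HN \odot HM \to H(N \odot M)$ and $U_{HX} \to HU_X$. It is a \define{double functor} when these are invertible.

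In a \define{symmetric monoidal double category}, $\lD_0$ and $\lD_1$ are symmetric monoidal, the boundary functors are strict symmetric monoidal, and the unit of $\lD_1$ is $U$ applied to the unit of $\lD_0$. Moreover $\otimes$ is a double functor, and its associator, unitors and symmetry commute with the comparisons.

A lax double functor is \define{symmetric monoidal} if $H_0$ and $H_1$ are symmetric monoidal functors, they commute with boundaries as monoidal functors, and the two comparisons are monoidal natural transformations.

Here are all the laws that these definitions impose in the category of horizontal 1-cells, with the shape of the array formed by their variables.

\begin{center}
\begin{tabular}{ll}
law & shape \\ \hline
pentagon and triangle for $\odot$ & $1 \times 4$, $1 \times 2$ \\
pentagon and triangle for $\otimes$ & $4 \times 1$, $2 \times 1$ \\
hexagons and involutivity of the symmetry & $3 \times 1$, $2 \times 1$ \\
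associativity and unit laws of the double functor $\otimes$ & $2 \times 3$, $2 \times 1$ \\
associativity and unit laws of the constant double functor $I$ & $0 \times 3$, $0 \times 1$ \\
the associator of $\otimes$ commutes with the comparisons & $3 \times 2$, $3 \times 0$ \\
the unitors of $\otimes$ commute with the comparisons & $1 \times 2$, $1 \times 0$ \\
the symmetry commutes with the comparisons & $2 \times 2$, $2 \times 0$ \\ \hline
associativity and unit laws of $H$ for $\odot$ & $1 \times 3$, $1 \times 1$ \\
associativity, unit and symmetry laws of $H$ for $\otimes$ & $3 \times 1$, $1 \times 1$, $2 \times 1$ \\
the composition comparison of $H$ is monoidal & $2 \times 2$, $0 \times 2$ \\
the identity comparison of $H$ is monoidal & $2 \times 0$, $0 \times 0$
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BC} J.\ C.\ Baez and K.\ Courser, Structured cospans, \textsl{Theory Appl.\ Categ.} \textbf{35} (2020), 1771--1822. Available as arXiv:1911.04630.

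\bibitem{BCV} J.\ C.\ Baez, K.\ Courser and C.\ Vasilakopoulou, Structured versus decorated cospans, \textsl{Compositionality} \textbf{4} (2022). Available as arXiv:2101.09363.

\bibitem{BM} J.\ C.\ Baez and J.\ Master, Open Petri nets, \textsl{Math.\ Structures Comput.\ Sci.} \textbf{30} (2020), 314--341. Available as arXiv:1808.05415.

\bibitem{Courser} K.\ Courser, \textsl{Open Systems: A Double Categorical Perspective}, Ph.D.\ thesis, U.\ C.\ Riverside, 2020. Available as arXiv:2008.02394.

\bibitem{FLK} F.\ Foltz, C.\ Lair and G.\ M.\ Kelly, Algebraic categories with few monoidal biclosed structures or none, \textsl{J.\ Pure Appl.\ Algebra} \textbf{17} (1980), 171--177.

\bibitem{GP} M.\ Grandis and R.\ Par\'e, Limits in double categories, \textsl{Cah.\ Topol.\ G\'eom.\ Diff\'er.\ Cat\'eg.} \textbf{40} (1999), 162--220.

\bibitem{Master} J.\ Master, Petri nets based on Lawvere theories, \textsl{Math.\ Structures Comput.\ Sci.} \textbf{30} (2020), 833--864. Available as arXiv:1904.09091.

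\bibitem{MM} J.\ Meseguer and U.\ Montanari, Petri nets are monoids, \textsl{Inform.\ and Comput.} \textbf{88} (1990), 105--155.

\bibitem{Patterson} E.\ Patterson, Structured and decorated cospans from the viewpoint of double category theory, in \textsl{Proceedings of Applied Category Theory 2023}. Available as arXiv:2304.00447.

\bibitem{Shulman} M.\ Shulman, Constructing symmetric monoidal bicategories, 2010. Available as arXiv:1004.0993.

\end{thebibliography}

\end{document}
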